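\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ray}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\ch}{ch}

\title{Pebbled polytopes and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud proved that placing colored pebbles on Schr\"oder trees turns the associahedron into another simple polytope.
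We show that pebbles can be placed on any family of trees closed under contraction, and that the resulting complex is polytopal if and only if the initial one is.
We give necessary and sufficient conditions for a height function to realize the corresponding fan, and reduce them to an irredundant list for all pebbled nestohedra.
For Pilaud's fan, this yields an explicit lattice realization which is a Minkowski summand of every lattice realization.
\end{abstract}

\maketitle

\section{Introduction}

Many simple polytopes have faces indexed by trees, with inclusion of faces given by arc contraction.
Examples are the associahedra~\cite{Lod}, the graph associahedra~\cite{CD}, the nestohedra~\cite{FS,Pos,Zel} and the poset associahedra~\cite{Gal}.
In~\cite{Pil}, V.~Pilaud added to this list the \emph{pebble tree polytopes}.
Their faces are ordered trees carrying colored pebbles, such that for each color, the leaves of any subtree outnumber its pebbles by $0$ or~$1$.
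The assocoipahedra of K.~Poirier and T.~Tradler~\cite{PT} appear among these faces.
The proof in~\cite{Pil} builds a simplicial fan and realizes it using three submodular functions of widely separated magnitudes.
As pointed out there, the conditions on these functions are only sufficient, and the fan misses some symmetries of the underlying complex.

We strengthen this theorem in three ways.
First, the associahedron can be replaced by \emph{any} polytope of trees.
We define the pebbling of an arbitrary contraction-closed family of trees, and prove that it is polytopal if and only if the family is (Theorem~\ref{thm:polytope}).
The reason is that pebbling amounts to taking a product with simplices and truncating an explicit sequence of faces.
Second, we find \emph{all} polytopal realizations of the pebbled fan.
Theorem~\ref{thm:criterion} is a necessary and sufficient criterion in the general setting.
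Theorem~\ref{thm:facets} turns it into the facet description of the deformation cone when the base is any nestohedron, which covers the fan of~\cite{Pil}.
Third, we find the \emph{smallest} lattice realization of that fan.
With $k$ colors, its facet indexed by an interval~$L$ of leaves and a set~$B$ of colors has height
\[
k|B|-\binom{|B|}{2}-\Big(1+\binom{k+1}{2}\Big)\binom{|L|}{2},
\]
and it is a Minkowski summand of every other lattice realization (Theorem~\ref{thm:minimal}).
Using a different fan, we also realize the rerooting symmetries by isometries (Corollary~\ref{cor:symmetric}).

Several ingredients come from earlier work.
Iterated truncations were used for graph associahedra in~\cite{CD} and for poset associahedra in~\cite{Gal}, and the assocoipahedra were obtained in~\cite{PT} by subdividing the product of an associahedron with a simplex.
Our ray vectors extend those of~\cite{Pil}, and our analysis of walls follows the classification of flips given there.
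Without colors, Theorem~\ref{thm:facets} is the description of the deformation cones of nestohedra by A.~Padrol, V.~Pilaud and G.~Poullot~\cite{PPP}, which we use in the proof.
For bases other than nestohedra, our criterion is exact but we do not make it irredundant.

Section~\ref{sec:comb} is combinatorial: it defines pebbled complexes and obtains them by stellar subdivisions.
Section~\ref{sec:geom} constructs the fans and the polytopes and describes their deformations.
Section~\ref{sec:num} counts the facets of the deformation cone of the pebble tree fan.

\section{Pebbled complex combinatorics}
\label{sec:comb}

We fix $\ell\ge2$ leaves and a set of colors $\Gamma=[k]$, where $k=b+u$ and $b,u\ge0$.
(For $\ell=1$, the polytope of~\cite{Pil} is the permutahedron.)
We write $B+\gamma$ and $B-\gamma$ for $B\cup\{\gamma\}$ and $B\ssm\{\gamma\}$.
A simplicial complex is \emph{polytopal} if it is dual to a simple polytope.

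\subsection{Arboreal complexes}

The following notion encodes a family of trees closed under contraction.

\begin{definition}
An \emph{arboreal complex} is a finite simplicial complex~$\Delta$, together with a partial order on its vertex set~$V$ and nonempty sets $L(v)\subseteq[\ell]$ for $v\in V$, such that $v<w$ implies $L(v)\subseteq L(w)$, and $L(v)\cap L(w)=\varnothing$ whenever $v,w$ are incomparable and lie in a common face.
\end{definition}

We extend the poset~$V$ by the \emph{leaves} $i\in[\ell]$, with $L(i)=\{i\}$ and $i<v$ if and only if $i\in L(v)$, and by a maximum~$\top$, with $L(\top)=[\ell]$.
For $F\subseteq V$, put $\hat F=F\cup[\ell]\cup\{\top\}$.
When $F$ is a face, the Hasse diagram of~$\hat F$ is a tree~$\tau(F)$ with root~$\top$, and removing a vertex from~$F$ contracts an arc.

\begin{example}
\label{exm:basic}
The \emph{Schr\"oder complex} has as vertices the intervals $L\subsetneq[\ell]$ with $|L|\ge2$, and as faces the families of pairwise nested or disjoint intervals. It is dual to the associahedron.
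The complex of tubings of a connected poset on~$[\ell]$, dual to the poset associahedron~\cite{Gal}, is also arboreal, since its faces are again families of pairwise nested or disjoint subsets of~$[\ell]$.
\end{example}

\begin{example}
\label{exm:nested}
A \emph{building set} on a finite set~$E$ is a family~$\cG$ of nonempty subsets, called \emph{blocks}, that contains~$E$, the singletons, and the union of any two intersecting blocks.
The maximal blocks contained in $S\subseteq E$ form a partition~$\kappa(S)$ of~$S$.
A subset of $\cG\ssm\{E\}$ is \emph{nested} if its members are pairwise comparable or disjoint, and no union of two or more pairwise disjoint members is a block.
These sets form the \emph{nested complex}, dual to the nestohedron~\cite{FS,Pos,Zel}.

A \emph{leaf system} consists of nonempty sets $E_1,\dots,E_\ell\subseteq E$, all of whose two-element subsets are blocks, such that the sets $L(P)=\{i : E_i\cap P\ne\varnothing\}$ are nonempty for all blocks~$P$, and $L(A)\ne L(P)$ for all blocks $A\subsetneq P$.
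If two blocks share a leaf, then their union is a block.
Hence the nested complex, ordered by inclusion, is arboreal, and we identify $\top$ with~$E$.
Every building set with $|E|\ge2$ has a leaf system, namely its singletons.
The intervals of $E=[\ell-1]$, with $E_i=\{i-1,i\}\cap E$, give the Schr\"oder complex.
\end{example}

\subsection{Pebbled complex}

\begin{definition}
A \emph{pebble tree over a face $F$} of~$\Delta$ is obtained from~$\tau(F)$ by inserting unary nodes on its arcs and above its root, and placing colored pebbles on non-leaf nodes, subject to the following rules.
Each inserted node carries a pebble.
For each node and each color~$\gamma$, the number of leaves minus the number of $\gamma$-pebbles in the subtree of this node is $0$ or~$1$; the node is \emph{$\gamma$-balanced} in the first case.
The root is balanced precisely for the colors of~$[b]$.
\end{definition}

Every pebble tree thus has $N=\ell k-u$ pebbles.
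We \emph{label} a node by~$(v,B)$, where $v\in\hat F$ is the first node of~$\tau(F)$ weakly below it and $B$ is its set of balanced colors.
The number of $\gamma$-pebbles on a non-leaf node is its number of $\gamma$-unbalanced children, minus one if the node is $\gamma$-unbalanced.
So the labels determine the tree.
More precisely, pebble trees over~$F$ correspond to choices of a nonempty chain $B_v^-\subsetneq\dots\subsetneq B_v^+$ of subsets of~$\Gamma$ for each $v\in\hat F$, such that $B_i^-=\varnothing$ for all leaves~$i$, $B_\top^+=[b]$, and
\begin{equation}
\label{eq:node}
\bigcap_{c\text{ child of }v\text{ in }\tau(F)}B_c^+\subseteq B_v^-\qquad\text{for all }v\in F\cup\{\top\}.
\end{equation}
Applying~\eqref{eq:node} repeatedly gives the following property, for $v\in F\cup\{\top\}$:
\begin{equation}
\label{eq:path}
\text{if $\gamma\notin B_v^-$, there is a leaf $i<v$ such that $\gamma\notin B_w^+$ for all $w\in\hat F$ with $i\le w<v$.}
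\end{equation}
The labels $(i,\varnothing)$ and $(\top,[b])$ are always present, and we call them \emph{trivial}.
Deleting any other label preserves~\eqref{eq:node} and contracts an arc.

\begin{definition}
The \emph{pebbled complex}~$\Delta^{b,u}$ has as faces the sets of nontrivial labels of the pebble trees over all faces of~$\Delta$.
\end{definition}

Call a pair $(v,B)\in\hat V\times2^\Gamma$ \emph{admissible} if $L(v)\ne[\ell]$ or $B\subseteq[b]$.
The vertices of~$\Delta^{b,u}$ are the nontrivial admissible pairs.
When $\Delta$ is the Schr\"oder complex, $\Delta^{b,u}$ is the pebble tree complex of~\cite{Pil}.

\begin{lemma}
\label{lem:link}
The complex $\Delta$ is isomorphic to the link of a face of~$\Delta^{b,u}$ formed by $N$ labels of leaves.
\end{lemma}

\begin{proof}
Take a saturated chain from $\varnothing$ to~$[b]$ at leaf~$1$, and from $\varnothing$ to~$\Gamma$ at all other leaves.
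This face uses all $N$ pebbles.
Over each face~$F$, exactly one pebble tree contains it.
In this tree, $v\in F$ has the single label $(v,[b])$ if $1\in L(v)$, and $(v,\Gamma)$ otherwise.
\end{proof}

\subsection{Stellar subdivisions}

The \emph{stellar subdivision} of a complex along a nonempty face~$S$, with new vertex~$a$, removes the faces containing~$S$ and adds $G\cup\{a\}$ for all $G\not\supseteq S$ such that $G\cup S$ is a face.
If $|S|=1$, it only renames a vertex.

Let $\Omega_\gamma=\{0,\dots,\ell\}\times\{\gamma\}$ for $\gamma\le b$, and $\Omega_\gamma=[\ell]\times\{\gamma\}$ for $\gamma>b$.
Let $\Delta_0$ be the join of~$\Delta$ with the boundaries of the simplices $\Omega_1,\dots,\Omega_k$.
To each vertex~$a$ of~$\Delta^{b,u}$, we associate a face~$S_a$ of~$\Delta_0$ by
\[
S_{v,B}=\{v\}\cup(L(v)\times B)\quad(v\in V),\qquad S_{i,B}=\{i\}\times B,\qquad S_{\top,B}=\{0\}\times([b]\ssm B).
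\]
We list the pairs $a=(v,B)$ as follows.
The elements $v\in V$ come first, each before all smaller ones, and they are followed by the leaves and~$\top$.
For fixed~$v$, the pairs come by decreasing~$|S_a|$.

\begin{theorem}
\label{thm:stellar}
The complex $\Delta^{b,u}$ is obtained from~$\Delta_0$ by the stellar subdivisions along the faces~$S_a$, with new vertices~$a$, performed in this order.
\end{theorem}

\begin{proof}
No $S_a$ contains an earlier one, so each is still a face when its turn comes.
All vertices of~$\Delta_0$ are eventually renamed.
A \emph{weighting} of a complex is a nonnegative function on its vertices whose support is a face.
At step~$a$, subtract from all elements of~$S_a$ their minimum weight, and give this weight to~$a$.
This is a bijection between the weightings before and after the subdivision.
The faces of the final complex are thus the supports of the outputs of this procedure.

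Consider an output with support~$\Phi$, and let $F\in\Delta$ be the part of the initial support lying in~$V$.
The elements of~$V$ occurring in~$\Phi$ are exactly those of~$F$.
After step~$a$, some element of~$S_a$ has weight zero, so that
\begin{equation}
\label{eq:cover}
\text{$S_a$ is never covered by sets $S_{a'}$ with $a'\in\Phi$ later than~$a$.}
\end{equation}
If $(v,B),(v,B')\in\Phi$ with $B,B'$ incomparable, then $S_{v,B}\cup S_{v,B'}$ is an earlier set~$S_a$, against~\eqref{eq:cover}.
So, after adding the trivial labels, $\Phi$ consists of chains.
Suppose that~\eqref{eq:node} fails at~$v$ for a color~$\gamma$.
If $v\in F$ and $a=(v,B_v^-+\gamma)$ is admissible, then $S_a$ is covered by $S_{v,B_v^-}$ and the sets $S_{c,B_c^+}$ for the children~$c$ of~$v$, against~\eqref{eq:cover}.
Otherwise, either $v=\top$, or $L(v)=[\ell]$ and $\gamma>b$.
Then the sets $S_a$ with $a\in\Phi$ cover~$\Omega_\gamma$, which is impossible as they lie in the initial support.
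Hence $\Phi\in\Delta^{b,u}$.

Conversely, let $\Phi\in\Delta^{b,u}$ lie over~$F$, and let $\mu\ge0$ have support~$\Phi$.
The function $\sum_a\mu_a\one_{S_a}$ is a weighting of~$\Delta_0$.
Indeed, it vanishes at $(0,\gamma)$ if $\gamma\in B_\top^-$, and at some $(i,\gamma)$ by~\eqref{eq:path} otherwise.
To see that the procedure returns~$\mu$, it suffices by induction to check~\eqref{eq:cover} for every $a=(v,B)$.
If $v$ is a leaf or~$\top$, the later sets of~$\Phi$ meeting~$S_a$ form a chain and none contains~$S_a$, so~\eqref{eq:cover} holds.
Let $v\in V$.
If $\Phi$ has no later label $(v,B')$, the element~$v$ is not covered.
Otherwise, take the largest such~$B'$ and a color $\gamma\in B\ssm B'$.
Then $\gamma\notin B_v^-$, so~\eqref{eq:path} provides a leaf~$i$.
Any later label $(w,B'')\in\Phi$ with $w\ne\top$ and $i\in L(w)$ has $i\le w\le v$.
Hence $(i,\gamma)$ is not covered.
\end{proof}

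\section{Pebbled complex geometry}
\label{sec:geom}

\subsection{Geometric preliminaries}

Consider a simplicial fan in a space~$W$, with ray generators~$\ray_a$, whose support is convex and full-dimensional.
We identify its cones with the faces of its simplicial complex.
Given heights~$h(a)$, the \emph{slack} of $z\in W^*$ at~$a$ is $\sigma_z(a)=h(a)-\langle\ray_a,z\rangle$.
We say that $h$ \emph{realizes} the fan if it is the normal fan of $\PP_h=\{z:\sigma_z\ge0\}$.
For a maximal face~$\Phi$, let $z_\Phi$ be the point whose slacks vanish on~$\Phi$.
We use the following standard fact, see~\cite[Lem.~2.1]{CFZ} and~\cite[Sect.~6.1]{CLS}.

\begin{proposition}
\label{prop:walls}
The following are equivalent:
\begin{enumerate}[(i)]
\item $h$ realizes the fan;
\item $\sigma_{z_\Phi}(a)>0$ for all maximal faces~$\Phi$ and all $a\notin\Phi$;
\item for all adjacent maximal faces $\Phi=\Psi\cup\{a\}$ and $\Phi'=\Psi\cup\{a'\}$, we have $\sum_c\alpha_ch(c)>0$, where $\sum_c\alpha_c\ray_c=0$ is the dependence on $\Phi\cup\Phi'$ with $\alpha_a,\alpha_{a'}>0$.
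\end{enumerate}
\end{proposition}

The \emph{wall-crossing inequality} in~(iii) is equivalent to $\sigma_{z_\Phi}(a')>0$.
For a complete polytopal fan, the realizing heights form its \emph{type cone}~\cite{McM}.
Its closure, the \emph{deformation cone}, parametrizes the polytopes whose normal fan coarsens the given one, and sums of heights give Minkowski sums.
Evaluating slacks at a relative interior point of a face of~$\PP_h$ shows that for any realizing~$h$,
\begin{equation}
\label{eq:necessary}
\text{if $\sum_{a\in I}\ray_a=\sum_{a\in J}\ray_a$, where $J$ is a face and $I\not\subseteq J$, then $\sum_{a\in I}h(a)>\sum_{a\in J}h(a)$.}
\end{equation}

\subsection{Pebbled fan and polytope}

Let $W_0$ be the quotient of $\R^{[\ell]\times\Gamma}$ by the vectors $\one_{[\ell]\times\{\gamma\}}$ for $\gamma>b$. It has dimension~$N$.
Let $W\supseteq W_0$ be a vector space, and assume that $\Delta$ is the complex of a complete simplicial fan~$\Sigma$ in~$W/W_0$.
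Choose arbitrary lifts $\ray_v\in W$ of its ray generators.
Put $\ray_i=0$ for the leaves, $\ray_\top=-\one_{[\ell]\times[b]}$, and
\[
\ray_{v,B}=\ray_v+\one_{L(v)\times B}\qquad\text{for $v\in\hat V$ and $B\subseteq\Gamma$.}
\]
This vector vanishes on trivial labels, and equals $\ray_{v,B\cap[b]}$ if $(v,B)$ is not admissible.

\begin{theorem}
\label{thm:polytope}
The cones spanned by $\{\ray_a:a\in\Phi\}$ for $\Phi\in\Delta^{b,u}$ form a complete simplicial fan~$\Sigma^{b,u}$ in~$W$, which is polytopal if and only if $\Sigma$ is.
Moreover, for any arboreal complex~$\Delta$, the complex~$\Delta^{b,u}$ is polytopal if and only if $\Delta$ is.
\end{theorem}

\begin{proof}
Put $\ray_\omega=\one_{\{\omega\}}$ for $\omega\in[\ell]\times\Gamma$, and $\ray_\omega=-\one_{[\ell]\times\{\gamma\}}$ for $\omega=(0,\gamma)$ with $\gamma\le b$.
These vectors are the rays of a product of fans of simplices in~$W_0$, with dependences $\sum_{\omega\in\Omega_\gamma}\ray_\omega=0$.
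Any vector of~$W$ can be decomposed first in~$\Sigma$ modulo~$W_0$, and then in this product.
So the $\ray_v$ and the $\ray_\omega$ define a complete simplicial fan~$\Sigma_0$ with complex~$\Delta_0$.
Since $\ray_a=\sum_{s\in S_a}\ray_s$, Theorem~\ref{thm:stellar} shows that $\Sigma^{b,u}$ is an iterated stellar subdivision of~$\Sigma_0$, hence a complete simplicial fan.

If $f$ realizes~$\Sigma$, give height $Mf(v)$ to $v\in V$ and height~$1$ to each~$\omega$.
The wall-crossing inequalities of~$\Sigma_0$ that exchange two elements of some~$\Omega_\gamma$ hold.
Those that exchange two elements of~$V$ hold for large~$M$, as their dependences project to those of~$\Sigma$.
So $\Sigma_0$ is polytopal.
Each subdivision is then realized by truncating a face, that is, by giving $\ray_a$ a height slightly below the sum of the heights of~$S_a$.

Conversely, the $N$ rays of the face in Lemma~\ref{lem:link} span~$W_0$.
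So the corresponding face of a realization of~$\Sigma^{b,u}$ has normal fan~$\Sigma$.
For the last statement, apply the above to the normal fan of a polytope dual to~$\Delta$, and use Lemma~\ref{lem:link} for the converse.
\end{proof}

\begin{example}
\label{exm:fan}
For a building set with a leaf system, let $W$ be the quotient of $\R^E\oplus\R^{[\ell]\times\Gamma}$ by $\one_E+\one_{[\ell]\times[b]}$ and by the $\one_{[\ell]\times\{\gamma\}}$ for $\gamma>b$, and let $\ray_P=\one_P$.
Then $\Sigma$ is the \emph{nested fan} in $\R^E/\R\one_E$, and we call $\Sigma^{b,u}$ the \emph{pebbled nested fan}.
For the Schr\"oder complex, it is the \emph{pebble tree fan} of~\cite[Sect.~3.2]{Pil} up to a linear isomorphism: the rays there are the images of the same characteristic vectors under a linear map with the same kernel.
\end{example}

\subsection{Realizations of the pebbled fan}

We extend heights on~$\Sigma^{b,u}$ by $0$ on trivial labels, and by $h(v,B)=h(v,B\cap[b])$ on non-admissible pairs.
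For $\gamma\notin B$, we put
\[
\partial_\gamma h(v,B)=h(v,B+\gamma)-h(v,B).
\]

\begin{theorem}
\label{thm:criterion}
The heights $h$ realize $\Sigma^{b,u}$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(H1)] $\partial_\gamma h(v,B)>\partial_\gamma h(v,B+\delta)$ for all $v\in\hat V$ and all distinct $\gamma,\delta\notin B$ such that $(v,B+\gamma+\delta)$ is admissible.
\item[(H2)] $\sum_j\partial_\gamma h(c_j,B_j)>\partial_\gamma h(v,B)$ whenever $c_1,\dots,c_m$ are the children of a non-leaf node~$v$ of some~$\tau(F)$, the sets $B,B_1,\dots,B_m\subseteq\Gamma-\gamma$ satisfy $\bigcap_jB_j\subseteq B$, and the pairs $(v,B)$ and $(c_j,B_j+\gamma)$ are admissible.
\item[(H3)] For every $z\in W^*$ whose slacks at all labels of the leaves and of~$\top$ are nonnegative, the heights $f_z(v)=\min_B\sigma_z(v,B)$, for $v\in V$, realize~$\Sigma$.
\end{enumerate}
\end{theorem}

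For a maximal face~$F$ of~$\Delta$, let $\Sigma_F$ be the subfan of~$\Sigma^{b,u}$ formed by the pebble trees over subsets of~$F$.
Its rays are the vertices $(v,B)$ with $v\in\hat F$.
Its support is the preimage in~$W$ of the cone~$F$ of~$\Sigma$, hence is convex and full-dimensional.

\begin{lemma}
\label{lem:fiber}
If (H1) and (H2) hold, then $h$ realizes every $\Sigma_F$.
\end{lemma}

\begin{proof}
A face over~$F$ has $|F|+n$ elements, where $n$ is its number of inserted nodes, and $\dim W=|F|+N$.
An interior wall~$\Psi$ of~$\Sigma_F$ lies over~$F$ itself, so it has $N-1$ inserted nodes for $N$ pebbles.
There are two cases.

\smallskip\noindent\textbf{Case 1.} \emph{An inserted node carries two pebbles.}
They have distinct colors $\gamma,\delta$, and the two maximal faces containing~$\Psi$ are given by their two possible orders.
The dependence is $\ray_{v,B+\gamma}+\ray_{v,B+\delta}=\ray_{v,B}+\ray_{v,B+\gamma+\delta}$, and its inequality is (H1).

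\smallskip\noindent\textbf{Case 2.} \emph{A node $p$ of $\tau(F)$ carries a pebble, of color~$\gamma$.}
If $p$ is $\gamma$-unbalanced, it has exactly two $\gamma$-unbalanced children, and the pebble can move to a new node just above either of them.
If $p$ is $\gamma$-balanced, it has exactly one $\gamma$-unbalanced child, and the pebble can move just above this child or just above~$p$.
These moves give the two maximal faces $\Phi,\Phi'$ containing~$\Psi$.

Mark the two new positions, and the positions of all other $\gamma$-pebbles.
Each mark separates two labels $(w,B)$ and $(w,B+\gamma)$ of~$\Phi$ or of~$\Phi'$, and we name it~$(w,B)$.
Let $(v_0,B_0)$ be the first mark above~$p$.
If there is none, then $\gamma>b$, and we set $(v_0,B_0)=(\top,[b])$.
Let $(v_j,B_j)$ for $j\in[m]$ be the highest marks strictly below this position.
The two new positions are among these $m+1$ positions, and $v_j<v_0$ for $j\ge1$.

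We claim that the sets $L(v_j)$, $j\in[m]$, partition $L(v_0)$.
Any path from a $\gamma$-balanced node down to a leaf meets a $\gamma$-pebble.
The nodes strictly between $p$ and position $(v_0,B_0)$ carry no $\gamma$-pebble, so each has just one $\gamma$-unbalanced child, the one towards~$p$.
Finally, the unbalanced children of~$p$ lie below new marks.
Thus every path from position $(v_0,B_0)$ down to a leaf meets a further mark, as claimed.

Hence $v_1,\dots,v_m$ are the children of~$v_0$ in $\tau(\{v_0,\dots,v_m\}\cap V)$, and
\[
\sum_{j\in[m]}(\ray_{v_j,B_j+\gamma}-\ray_{v_j,B_j})-(\ray_{v_0,B_0+\gamma}-\ray_{v_0,B_0})=0.
\]
This dependence is supported on $\Phi\cup\Phi'$, and the two labels outside~$\Psi$ have coefficient~$+1$.
For $\delta\notin B_0+\gamma$, property~\eqref{eq:path} in~$\Psi$ gives $j\in[m]$ with $\delta\notin B_j$.
So $\bigcap_{j\in[m]}B_j\subseteq B_0$, and the wall-crossing inequality is an instance of (H2).
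\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (H1), (H2) and (H3).
By Lemma~\ref{lem:fiber}, it remains to treat adjacent maximal faces $\Phi,\Phi'$ over distinct maximal faces $F,F'$.
The label $a'\in\Phi'\ssm\Phi$ is then $(v',B')$ with $v'\notin F$.
By the same lemma, $z=z_\Phi$ has nonnegative slack at all $(v,B)$ with $v\in\hat F$.
So $f_z$ vanishes on~$F$ and realizes~$\Sigma$ by~(H3).
Proposition~\ref{prop:walls}\,(ii) for~$\Sigma$ gives $0<f_z(v')\le\sigma_z(a')$, as required.

Conversely, assume that $h$ realizes $\Sigma^{b,u}$.
Condition (H1) follows from~\eqref{eq:necessary} and the dependence of Case~1.
Condition (H2) follows from~\eqref{eq:necessary} and
\[
\sum_j\ray_{c_j,B_j+\gamma}+\ray_{v,B}=\sum_j\ray_{c_j,B_j}+\ray_{v,B+\gamma}.
\]
Indeed, the labels on the right form a face by~\eqref{eq:node}, where $(v,B+\gamma)$ is read as $(v,B)$ if it is not admissible.

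For (H3), fix $z$ as in the statement and a maximal face~$F$.
Translating~$z$ by an element of $(W/W_0)^*$ preserves the slacks at the leaves and at~$\top$, and changes $f_z$ by a linear function.
So we can assume that $f_z$ vanishes on~$F$, and we must show that $f_z(v')>0$ for $v'\in V\ssm F$.
The point~$z$ lies in the polyhedron defined by the restriction of~$h$ to~$\Sigma_F$, whose normal fan is~$\Sigma_F$.
It has zero slack at some label $(v,B_v)$ for each $v\in F$.
The vector $\sum_{v\in F}\ray_{v,B_v}$ is interior to the support of~$\Sigma_F$, so $z$ lies on a bounded face.
Thus $z$ is a convex combination of points~$z_\Phi$ with $\Phi$ over~$F$, and all of them have positive slack at every $(v',B')$.
\end{proof}

\subsection{Deformation cones of pebbled nestohedra}

Fix a building set~$\cG$ with a leaf system.
Note that $E$ is the only block containing all leaves.
For a block~$P$ and $e\in P$, put
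\[
\ch(P,e)=\kappa(P-e)\cup\big(L(P)\ssm L(P-e)\big).
\]
These blocks and leaves are the children of~$P$ in some tree~$\tau(F)$.
When $F$ is maximal, the children of any block of~$\tau(F)$ are of this form~\cite{Pos,Zel}.

Let $P$ be a block with $|P|\ge2$.
If two maximal proper subblocks $A,A'$ of~$P$ intersect, then $A\cup A'=P$.
Any other one then meets $A$ or~$A'$, and so contains both $P\ssm A$ and $P\ssm A'$.
Hence the maximal proper subblocks either partition~$P$ or pairwise intersect.
A \emph{frame} is a pair $(P,\cA)$, where $\cA$ consists of all of them in the first case, and of any two of them in the second.
For $f\colon\cG\to\R$, put
\[
Df(P,\cA)=\sum_{A\in\cA}f(A)-f(P)-\sum_{K\in\kappa(\bigcap\cA)}f(K).
\]

\begin{proposition}[{\cite[Sect.~3.4]{PPP}}]
\label{prop:PPP}
A function $f$ with $f(E)=0$ realizes the nested fan if and only if $Df(P,\cA)>0$ for all frames.
\end{proposition}

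Given a frame and $A\in\cA$, let $X_A$ be the set of leaves of~$A$ that belong to no other member of~$\cA$.
If $|\cA|\ge3$, two members cannot share a leaf, since their union is not a block. So $X_A=L(A)$, and we put $\cK=\varnothing$.
If $\cA=\{A,A'\}$, then $X_A=L(P)\ssm L(A')$, and we let $\cK$ consist of the blocks of $\kappa(A\cap A')$ and the leaves of $(L(A)\cap L(A'))\ssm L(A\cap A')$.
In both cases $X_A\ne\varnothing$, and $L(A)$ is partitioned by $X_A$ and the sets $L(K)$ for $K\in\cK$.

\begin{theorem}
\label{thm:facets}
The type cone of the pebbled nested fan is defined by the following inequalities, and none of them is redundant.
Parts of decompositions are allowed to be empty.
\begin{enumerate}
\item[(A)] For each block or leaf~$v$, each pair of colors $\{\gamma,\delta\}$ and each $B\subseteq\Gamma-\gamma-\delta$, with $B+\gamma+\delta\subseteq[b]$ if $v=E$,
\[
h(v,B+\gamma)+h(v,B+\delta)>h(v,B)+h(v,B+\gamma+\delta).
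\]
\item[(B)] For each block~$P$, each $e\in P$, each color~$\gamma$ and each decomposition $\Gamma-\gamma=B\sqcup\bigsqcup_{c\in\ch(P,e)}U_c$,
\[
\sum_{c\in\ch(P,e)}\partial_\gamma h\big(c,\Gamma\ssm(U_c+\gamma)\big)>\partial_\gamma h(P,B).
\]
If $P=E$, we keep only those with $B\subseteq[b]$ when $\gamma\le b$, and with $B=[b]$ when $\gamma>b$.
\item[(C)] For each frame $(P,\cA)$ and each decomposition $\Gamma=\bigsqcup_{A\in\cA}U_A$,
\[
\sum_{A\in\cA}h(A,\Gamma\ssm U_A)>h(P,\varnothing)+\sum_{K\in\cK}h(K,\Gamma)+\sum_{A\in\cA}\sum_{i\in X_A}h(i,\Gamma\ssm U_A).
\]
\end{enumerate}
\end{theorem}

We call \emph{value} of an inequality the difference between its left and right sides.
It is convenient to allow \emph{shifted heights}: functions~$h$ on all pairs $(v,B)$ such that $h(i,\varnothing)=0$ and $\partial_\gamma h(E,\cdot)$ is constant for each $\gamma>b$.
Subtracting a linear function of $\one_v+\one_{L(v)\times B}\in\R^E\oplus\R^{[\ell]\times\Gamma}$ (with $\one_v=0$ for a leaf) makes these constants and $h(E,[b])$ vanish, and changes no value.
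Geometrically, this is a translation.

Irredundancy relies on the following lemma, where $dg(P,e)=\sum_{K\in\kappa(P-e)}g(K)-g(P)$.
For a block~$R$, let $g_R(P)=-1$ if $R\subseteq P$ and $g_R(P)=0$ otherwise.
Write $[\,\cdot\,]$ for the indicator of a statement.
Then
\[
dg_R(P,e)=[e\in R\subseteq P],\qquad Dg_R(P,\cA)=[R\subseteq P\text{ and $R$ lies in no member of }\cA].
\]
In particular, $g_*=\sum_Rg_R$ has $dg_*>0$ and $Dg_*>0$ everywhere.

\begin{lemma}
\label{lem:isolate}
For each $(P,e)$, there is $g\colon\cG\to\R$ such that $dg$ vanishes at $(P,e)$ and is positive elsewhere.
The same holds for $Dg$ and each frame $(P,\cA)$.
\end{lemma}

\begin{proof}
Take $g=\sum_Ra_Rg_R$, initially with all $a_R=1$.
Increase $a_R$ for the singletons~$R$ of $P-e$, respectively for $R\in\cA$.
This fixes the given number and increases all the others with the same block~$P$, so we can make it strictly the smallest of them.
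Next choose~$a_P$, which contributes equally to all of them, so that the given number vanishes.
Finally, set $a_R=1+|a_P|$ for $R\supsetneq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
\textbf{Necessity.}
Inequality (A) is (H1), and (B) is a case of (H2).
In~(C), the vectors on the two sides have equal sums.
The labels on the right form a face, because the sets~$X_A$ are nonempty and $\bigcap_A(\Gamma\ssm U_A)=\varnothing$.
So (C) follows from~\eqref{eq:necessary}.

\smallskip\noindent\textbf{Sufficiency.}
Assume (A), (B) and (C).
We first prove (H2) when the $c_j$ form some $\ch(v,e)$.
If $v=E$ and $\gamma>b$, the right side is~$0$ and we may take $B=[b]$.
Enlarge the sets~$B_j$ inside $\Gamma-\gamma$ until they all contain~$B$ and each color outside $B+\gamma$ is missing from exactly one of them.
By (A) this can only decrease the left side, and the result is~(B).
In general, complete $F$ to a maximal nested set.
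Give to each node~$w$ strictly between some~$c_j$ and~$v$ the set $\bigcap_{c_j<w}B_j$.
Summing the special case over these nodes and~$v$ gives (H2).

Now fix a frame.
For arbitrary sets $B_A\subseteq\Gamma$, $A\in\cA$, with intersection~$B_\cap$ and union~$B_\cup$, define
\[
C=\sum_Ah(A,B_A)-h(P,B_\cap)-\sum_{K\in\cK}h(K,B_\cup)-\sum_A\sum_{i\in X_A}h(i,B_A\ssm B_\cap).
\]
We claim that $C>0$.
This is (C) if each color is missing from exactly one~$B_A$.
We can reach that situation by the following two moves, and both decrease~$C$.
\begin{itemize}
\item If $\gamma\in B_\cap$, remove it from one set~$B_A$.
Then $C$ decreases by
\[
\partial_\gamma h(A,B_A-\gamma)+\sum_{A'\ne A}\sum_{i\in X_{A'}}\partial_\gamma h(i,B_{A'}\ssm B_\cap)-\partial_\gamma h(P,B_\cap-\gamma).
\]
This is positive by (H2) at~$P$, since the color sets in the positive terms have empty intersection.
(If $P=E$, replace $B_\cap-\gamma$ by its intersection with~$[b]$, which does not change the last term.)
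\item If $\gamma$ is missing from $B_A$ and from another set, add it to~$B_A$.
Here $\gamma\notin B_\cup$ or $\cK=\varnothing$, so $C$ decreases by
\[
\sum_{K\in\cK}\partial_\gamma h(K,B_\cup)+\sum_{i\in X_A}\partial_\gamma h(i,B_A\ssm B_\cap)-\partial_\gamma h(A,B_A).
\]
This is positive by (H2) at~$A$, since $X_A\ne\varnothing$.
\end{itemize}

Let $z$ be as in (H3), put $f_z(E)=0$, and choose $B_A$ with $f_z(A)=\sigma_z(A,B_A)$.
We have $f_z(P)\le\sigma_z(P,B_\cap)$, also when $P=E$, and $f_z(K)\le\sigma_z(K,B_\cup)$ for the blocks $K\in\cK$.
Moreover, the slacks at the leaves are nonnegative.
So $Df_z(P,\cA)$ is at least the expression obtained from~$C$ by replacing $h$ with~$\sigma_z$.
This expression equals~$C$, as the corresponding combination of the vectors~$\ray$ vanishes.
Thus (H3) follows from Proposition~\ref{prop:PPP}, and Theorem~\ref{thm:criterion} applies.

\smallskip\noindent\textbf{Irredundancy.}
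For each inequality, we build shifted heights for which its value is zero and all other values are positive.
We extend functions $g\colon\cG\to\R$ by zero on the leaves, and use two modifications of~$h$.
\begin{itemize}
\item Adding $g(v)$ to $h(v,B)$ fixes the values of (A) and (B), and adds $Dg(P,\cA)$ to those of~(C).
\item Adding $g(v)[\gamma\in B]$ fixes the values of (A), and of (B) for the other colors. It adds $dg(P,e)$ to the values of (B) for the color~$\gamma$.
\end{itemize}
Using large multiples of~$g_*$, we can therefore make (B) hold for any chosen color, and afterwards make (C) hold, without affecting the preceding values.

\emph{Inequality (A).}
For fixed~$v$, the values of (A) are the numbers~$Dg$ for the building set of all nonempty subsets of~$\Gamma$ (of~$[b]$ if $v=E$).
Choose $h(v,\cdot)$ by Lemma~\ref{lem:isolate}, choose all other $h(w,\cdot)$ to satisfy (A), and then make (B) and (C) hold.

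\emph{Inequality (B), with data $P,e,\gamma,(U_c)$.}
For $c\in\ch(P,e)$, put $w_{c,\delta}=1$ if $\delta\in U_c$ and $w_{c,\delta}=3$ otherwise.
Put $w_{v,\delta}=2$ for all other~$v$.
For a small $\varepsilon>0$, start from
\[
h(v,B)=-[\gamma\in B]\sum_{\delta\in B-\gamma}w_{v,\delta}-\varepsilon\binom{|B|}{2},
\]
with $B$ replaced by $B\cap[b]$ when $v=E$.
Then (A) holds.
The inequality (B) with data $P,e,\gamma,(U'_c)$ has value $\sum_c\big(|U'_c\ssm U_c|-|U'_c\cap U_c|\big)$, up to a constant and $O(\varepsilon)$.
This is uniquely minimized by~$(U_c)$.
Add a real multiple of $g_*(v)[\gamma\in B]$ to make this minimum zero.
Then add a large multiple of $g(v)[\gamma\in B]$, with $g$ given by Lemma~\ref{lem:isolate} for $(P,e)$.
Finally, make (B) hold for the other colors, and then~(C).

\emph{Inequality (C), with data $(P,\cA),(U_A)$.}
Start from heights satisfying (A) and (B), and add
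\[
M\sum_{A\in\cA}\sum_{\gamma\notin U_A}g_A(v)[\gamma\in B].
\]
This preserves (A) and (B), since $dg_A\ge0$.
The members of~$\cA$ are incomparable, so the value of (C) for this frame and a decomposition $(U'_A)$ changes by a constant plus $M\sum_A|U_A\ssm U'_A|$.
For large~$M$, it is thus uniquely minimized by~$(U_A)$.
Add a real multiple of~$g_*(v)$ to make this minimum zero, and then a large multiple of the function given by Lemma~\ref{lem:isolate} for the frame.
\end{proof}

\begin{example}
\label{exm:path}
For the pebble tree fan, index the heights by the intervals of~$[\ell]$ and write $\bar B=\Gamma\ssm B$.
Inequality (A) is strict submodularity in~$B$.
With the stated restrictions in (B) for $[s,t]=[\ell]$, the other two families are
\begin{gather*}
\partial_\gamma h([s,r],B_1)+\partial_\gamma h([r+1,t],B_2)>\partial_\gamma h([s,t],B_1\cap B_2),\\
h([s,t-1],B)+h([s+1,t],\bar B)>h([s,t],\varnothing)+h([s+1,t-1],\Gamma)+h(\{s\},B)+h(\{t\},\bar B),
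\end{gather*}
where $s\le r<t$ and $B_1\cup B_2=\Gamma-\gamma$ in the first, and $t\ge s+2$ and $B\subseteq\Gamma$ in the second.
\end{example}

\begin{remark}
The heights in~\cite[Sect.~3.3]{Pil} have the form $f_L+g_L|B|+\eta_B$ with $f,g,\eta$ submodular.
As printed in the arXiv version, they need a normalization at the leaves.
For $\ell=4$, $b=1$, $u=0$, the function $f_L=M|L|(4-|L|)$ meets the hypotheses there for large~$M$, but (C) for $[s,t]=[1,3]$ and $B=\{1\}$ reads $8M+O(1)>9M+O(1)$.
Replacing $f_L$ by $f_L-\sum_{i\in L}f_{\{i\}}$, viewed as shifted heights, removes this obstruction.
The polytopality of the fan is not affected.
\end{remark}

\subsection{Minimal and symmetric pebble tree polytopes}

For an interval $L\subseteq[\ell]$ and $B\subseteq\Gamma$, put
\[
\varphi(L,B)=k|B|-\binom{|B|}{2}-\Big(1+\binom{k+1}{2}\Big)\binom{|L|}{2}.
\]
Let $\PP_\ell^{b,u}$ be the set of points $(y,x)\in\R^{[\ell-1]}\times\R^{[\ell]\times\Gamma}$ such that $\sum_ix_{i,\gamma}=u$ for all $\gamma>b$, and
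\[
\sum_{s\le j<t}y_j+\sum_{s\le i\le t}\ \sum_{\gamma\in B}x_{i,\gamma}\le\varphi([s,t],B)
\]
for all admissible pairs $([s,t],B)$, with equality for $([\ell],[b])$.
A \emph{lattice realization} is a polytope with integer vertices, lying in an affine subspace parallel to the one defined by these equations, whose normal fan is the pebble tree fan.

\begin{theorem}
\label{thm:minimal}
The polytope $\PP_\ell^{b,u}$ is a lattice realization, and every lattice realization is the Minkowski sum of~$\PP_\ell^{b,u}$ and a polytope with integer vertices.
In particular, $\PP_\ell^{b,u}$ minimizes the lengths of all edges simultaneously among lattice realizations.
\end{theorem}

\begin{proof}
Consider the shifted heights equal to~$\varphi$ on admissible pairs, with $\partial_\gamma\varphi([\ell],\cdot)=u$ for $\gamma>b$.
We show that all inequalities of Theorem~\ref{thm:facets} have value exactly~$1$.
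Whenever $(L,B+\gamma)$ is admissible, we have $\partial_\gamma\varphi(L,B)=k-|B|$.
This formula also holds for $L=[\ell]$, $B=[b]$ and $\gamma>b$.
So (A) has value~$1$, and (B) has value
\[
(k-|B_1|)+(k-|B_2|)-(k-|B_1\cap B_2|)=k-|B_1\cup B_2|=1.
\]
In (C), the terms depending on $|B|$ and $|\bar B|$ cancel.
With $p=t-s+1$, there remains
\[
\Big(1+\binom{k+1}{2}\Big)\Big(\binom p2+\binom{p-2}{2}-2\binom{p-1}{2}\Big)-\Big(k^2-\binom k2\Big)=1.
\]
Thus $\PP_\ell^{b,u}$ realizes the fan.

For a maximal nested set~$F$, the vectors $\one_P$ with $P\in F\cup\{E\}$ form a basis of~$\mathbb Z^E$.
So the rays of any maximal cone of~$\Sigma_0$, together with the normal vectors of the equations, generate the integer lattice.
This property survives our stellar subdivisions, because each new ray is the sum of the rays of the subdivided face.
As the heights are integers, the vertices of~$\PP_\ell^{b,u}$ are integer points.

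Any lattice realization has integer shifted heights~$h$, so all its values are at least~$1$.
Hence $h-\varphi$ lies in the deformation cone, and is given by a polytope whose Minkowski sum with~$\PP_\ell^{b,u}$ is the given realization.
The vertices of this polytope are differences of integer points.
\end{proof}

\begin{example}
For $k=0$, we get the associahedron of~\cite{Lod}, up to a sign.
For $(b,u)=(1,0)$, the heights are $|B|-|L|(|L|-1)$, and the faces of~$\PP_\ell^{1,0}$ give integer realizations of all assocoipahedra through the correspondence of~\cite{Pil}.
\end{example}

The mirror symmetry of trees and the permutations of $[b]$ and of $\Gamma\ssm[b]$ act on~$\PP_\ell^{b,u}$ by permuting coordinates.
When $u=0$, a pebble tree can also be viewed as a plane tree with legs $0,\dots,\ell$, where $0$ is the root.
The mirroring and rerooting maps of~\cite{Pil} then generate an action of the dihedral group~$\mathfrak D$ of the $(\ell+1)$-gon on the complex.
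The freedom in the lifts~$\ray_v$ lets us realize this action too.

\begin{corollary}
\label{cor:symmetric}
For $u=0$, the pebble tree complex is dual to a polytope on which $\mathfrak D\times\mathfrak S_b$ acts by isometries.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the normal fan of the secondary polytope of the regular $(\ell+1)$-gon~\cite[Chap.~7]{GKZ}.
It realizes the Schr\"oder complex, and $\mathfrak D$ permutes its unit ray generators~$\rho_L$ as it permutes the diagonals.
Let $W$ be the direct sum of its ambient space with~$W_0$.
Identify $W_0$ with the quotient of $\R^{\{0,\dots,\ell\}\times\Gamma}$ by the vectors~$\one_{\Omega_\gamma}$.
Choose the lifts $\ray_L=\rho_L-\frac12\one_{L\times\Gamma}$.
With $\bar L=\{0,\dots,\ell\}\ssm L$, we get
\[
\ray_{L,B}=\rho_L+\tfrac12\big(\one_{L\times B}+\one_{\bar L\times\bar B}\big),\qquad\ray_{i,B}=\one_{\{i\}\times B},\qquad\ray_{\top,B}=\one_{\{0\}\times\bar B}.
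\]
For each color, exactly one side of an arc is balanced, since there are $\ell$ pebbles of that color and $\ell+1$ legs.
So an arc has balanced colors $B$ on the side~$L$ and $\bar B$ on the side~$\bar L$.
The formulas show that the linear action of $\mathfrak D\times\mathfrak S_b$ on~$W$ permutes the rays as it permutes the vertices of the complex.
The type cone is therefore invariant.
It is convex, and nonempty by Theorem~\ref{thm:polytope}, so averaging gives invariant realizing heights.
The group acts on the resulting polytope by isometries of an invariant inner product.
\end{proof}

\section{Pebble tree numerology}
\label{sec:num}

We close by counting the inequalities of Example~\ref{exm:path}.

\begin{corollary}
The deformation cone of the pebble tree fan has exactly $n_A+n_B+n_C$ facets, where
\begin{align*}
n_A&=\Big(\binom{\ell+1}{2}-1\Big)\binom k2\,2^{k-2}+\binom b2\,2^{b-2},\\
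n_B&=\Big(\binom{\ell+1}{3}-\ell+1\Big)\,k\,3^{k-1}+(\ell-1)\big(b\,3^{b-1}2^u+u\,2^{u-1}\big),\\
n_C&=\binom{\ell-1}{2}\,2^k.
\end{align*}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:facets}, we only have to count its inequalities.
For (A), we treat the interval~$[\ell]$ separately from the others.
For (B), there are $\binom{\ell+1}{3}$ triples $s\le r<t$, of which $\ell-1$ have $[s,t]=[\ell]$.
Each color other than~$\gamma$ has three possible places in the decomposition.
When $[s,t]=[\ell]$, the colors above~$b$ have only two, and those of~$[b]$ have only one if $\gamma>b$.
For (C), we choose an interval with at least three elements and a subset of~$\Gamma$.
\end{proof}

\begin{example}
The pebble tree complexes for $(\ell,b,u)=(3,0,1)$ and $(2,1,1)$ are isomorphic~\cite{Pil}.
Their deformation cones have $0+4+2=6$ and $2+3+0=5$ facets respectively, so the two fans are not linearly isomorphic.
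The first polytope is a triangular prism truncated at two vertices, and the second is a triangular prism truncated at two edges.
\end{example}

\begin{thebibliography}{GKZ}

\bibitem[CD]{CD} M.~Carr and S.~L.~Devadoss, Coxeter complexes and graph-associahedra, \emph{Topology Appl.} 153 (2006), 2155--2168.

\bibitem[CFZ]{CFZ} F.~Chapoton, S.~Fomin and A.~Zelevinsky, Polytopal realizations of generalized associahedra, \emph{Canad. Math. Bull.} 45 (2002), 537--566.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem[FS]{FS} E.~M.~Feichtner and B.~Sturmfels, Matroid polytopes, nested sets and Bergman fans, \emph{Port. Math.} 62 (2005), 437--468.

\bibitem[Gal]{Gal} P.~Galashin, $P$-associahedra, \emph{Selecta Math.} 30 (2024), arXiv:2110.07257.

\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

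\bibitem[Lod]{Lod} J.-L.~Loday, Realization of the Stasheff polytope, \emph{Arch. Math.} 83 (2004), 267--278.

\bibitem[McM]{McM} P.~McMullen, Representations of polytopes and polyhedral sets, \emph{Geom. Dedicata} 2 (1973), 83--99.

\bibitem[PPP]{PPP} A.~Padrol, V.~Pilaud and G.~Poullot, Deformation cones of graph associahedra and nestohedra, \emph{European J. Combin.} 107 (2023), arXiv:2109.09200.

\bibitem[Pil]{Pil} V.~Pilaud, Pebble trees, \emph{Canad. J. Math.} (2025), doi:10.4153/S0008414X25000094, arXiv:2205.06686.

\bibitem[PT]{PT} K.~Poirier and T.~Tradler, The combinatorics of directed planar trees, \emph{J. Combin. Theory Ser.~A} 160 (2018), arXiv:1704.05557.

\bibitem[Pos]{Pos} A.~Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009), 1026--1106.

\bibitem[Zel]{Zel} A.~Zelevinsky, Nested complexes and their polyhedral realizations, \emph{Pure Appl. Math. Q.} 2 (2006), 655--671.

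\end{thebibliography}

\end{document}
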